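\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\sd}{\mathbin{\triangle}}

\title{Crosscap numbers of alternating knots via greedy splices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kindred and Ito-Takimura proved that the splice-unknotting number of any alternating diagram of a prime knot equals the crosscap number of the knot. We give a short proof. Starting from an optimal state, we repeatedly perform whichever of its non-Seifert splices leaves the most non-Seifert splices behind. A counting argument, taken from Bergeron's work on sorting by reversals, shows that this process unknots the diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

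Every knot $K\subset S^3$ bounds a compact, connected, 1-sided surface $F$. The least possible value of $\beta_1(F)=1-\chi(F)$ is the \emph{crosscap number} $cc(K)$. Adams-Kindred \cite{ak13} showed that, for a nontrivial alternating knot, this minimum is attained among the state surfaces of any alternating diagram.

Ito-Takimura's splice-unknotting number $u^-(D)$ counts the splices needed to undo a knot diagram $D$, when each splice must again give a knot diagram and Reidemeister-I reductions are free \cite{it18}. Its minimum over all diagrams of $K$ is written $u^-(K)$. (Definitions are in \S\ref{S:Back}.) Ito-Takimura showed that $cc(K)\leq u^-(D)$ for nontrivial $K$. The following theorem is due to Kindred \cite{k20} and, independently, to Ito-Takimura \cite{it20}; see \cite{ik26} for a recent extension to links.

\begin{theorem}\label{T:main}
Every alternating diagram $D$ of a prime knot $K$ satisfies
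\[u^-(D)=u^-(K)=cc(K).\]
\end{theorem}

An optimal state tells us which splices to make, but not in what order. This is the difficulty. Each non-Seifert splice reverses the orientation of part of the diagram, and so changes which of the remaining splices are non-Seifert. A poor order can leave a knotted summand in which the state offers only Seifert splices. Kindred avoids this by controlling the crosscap numbers and prime factors of all the intermediate knots. His argument uses essential state surfaces, boundary connect summands and minimal tangle subsurfaces, and it treats the case $cc(K)=2g(K)+1$ separately. The proof in \cite{it20} uses chord diagrams.\footnote{We know \cite{it20} only from its abstract and from later accounts, so we make no detailed comparison with it.}

The main idea here is to ignore the intermediate knot types and maintain a single condition on the state: each nontrivial component of the interlacement graph contains a non-Seifert splice. A greedy choice of splice always preserves this condition (Lemma \ref{L:greedy}). The intermediate diagrams need not be prime or reduced, and their crosscap numbers play no role.

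The greedy step comes from the theory of genome rearrangements. It is the graph form of Hannenhalli-Pevzner's theorem that safe reversals exist \cite{hp99}; see also Cooper-Davis \cite{cd16}. The greedy rule and the count that justifies it are Bergeron's \cite{b05}. Our contribution is to recognize the ordering of splices as an instance of that problem, and to deduce Theorem \ref{T:main}.

The proof quotes only two results, both of which \cite{k20} also uses: the theorem of Adams-Kindred, applied once, and the nontriviality of alternating knots. Section \ref{S:Lemmas} contains the lemmas. Section \ref{S:Main} proves Theorem \ref{T:main}, as well as Kindred's extension of it to certain composite knots, and \S\ref{S:Compute} works out an example.

\section{Background}\label{S:Back}

\subsection{Splices, states, and state surfaces}

Let $D\subset S^2$ be a knot diagram with $n$ crossings. A \emph{splice} at a crossing $c$ replaces the two strands near $c$ with two disjoint arcs. One of the two splices at $c$ is compatible with an orientation of $D$. This is the \emph{Seifert} splice, and it gives a diagram with two components. The other, \emph{non-Seifert}, splice gives a knot diagram, which we call $D_c$.

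A \emph{state} $x$ of $D$ is a choice of splice at every crossing. Performing all these splices leaves $|x|$ disjoint circles. Capping the circles with disjoint disks and attaching a half-twisted band at each crossing gives the \emph{state surface} $F_x$. It is connected, its boundary is the knot, and
\begin{equation}\label{E:beta}
\beta_1(F_x)=n+1-|x|\geq 0.
\end{equation}

Call a crossing \emph{marked} if $x$ chooses the non-Seifert splice there. The surface $F_x$ is 1-sided if and only if some crossing is marked. Indeed, with no marked crossings, $F_x$ comes from Seifert's algorithm. Conversely, an orientation of $F_x$ orients the knot and the circles compatibly, so that every splice is Seifert.

\begin{theorem}[Adams-Kindred \cite{ak13}]\label{T:AK}
Every alternating diagram of a nontrivial knot $K$ has a state $x$, with at least one marked crossing, such that $\beta_1(F_x)=cc(K)$.\footnote{Theorem 5.3 of \cite{ak13} gives a state surface which, after crosscaps and handles are attached, is 1-sided with $\beta_1=cc(K)$. If that state has no marked crossing, then something was attached, and marking one crossing instead raises $\beta_1$ by at most one.}
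\end{theorem}

\subsection{The splice-unknotting number}

A non-Seifert splice has \emph{type $RI^-$} if it removes a kink, as in a Reidemeister-I move, and \emph{type $u^-$} otherwise. Any $n$ successive non-Seifert splices turn $D$ into a circle. The number $u^-(D)$ is the fewest splices of type $u^-$ in such a sequence. In particular, $u^-(D)\leq u^-(D_c)+1$ for every crossing $c$.

\begin{prop}[Ito-Takimura \cite{it18}]\label{P:IT}
Every nontrivial knot $K$ satisfies $cc(K)\leq u^-(K)$.
\end{prop}

\begin{proof}
Take such a sequence for any $n$-crossing diagram $D$ of $K$, and say that $k$ of its splices have type $u^-$. Replace each splice of type $RI^-$ with the opposite splice, which has the same effect except that it also splits off a small circle. The result is a state $x$ with $|x|=1+n-k$, so $\beta_1(F_x)=k$. Since $K$ is nontrivial, $k\geq1$. The first splice of type $u^-$ is preceded only by Reidemeister-I moves, which do not disturb the orientation, so its crossing is marked in $x$. Thus $F_x$ is 1-sided, and $cc(K)\leq k$.
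\end{proof}

\subsection{Gauss words and interlacement}

Listing the crossings in the order they are met along $D$ gives the \emph{Gauss word}, a cyclic word in which each crossing occurs twice. Two crossings $a,b$ are \emph{interlaced} if they occur in the pattern $a\cdots b\cdots a\cdots b$. The \emph{interlacement graph} $G(D)$ has the crossings as vertices and the interlaced pairs as edges. A component of $G(D)$ is \emph{nontrivial} if it contains an edge.

\begin{obs}\label{O:edgeless}
If $G(D)$ has no edges, then $u^-(D)=0$, and so $D$ represents the unknot.
\end{obs}

\begin{proof}
If $D$ has crossings, take a shortest subword of the form $cPc$. A letter of $P$ would have to occur twice in $P$, so $P$ is empty and $c$ is a kink. Removing it creates no interlaced pair. Repeat.
\end{proof}

For alternating diagrams, the converse is classical; see \cite{mt91}.

\begin{theorem}\label{T:knotted}
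An alternating knot diagram with two interlaced crossings represents a nontrivial knot.\footnote{The usual statement concerns reduced alternating diagrams with at least one crossing. A nugatory crossing is interlaced with no other. Untwisting it keeps the diagram alternating and merely deletes its letter from the Gauss word.}
\end{theorem}

\section{Technical lemmas}\label{S:Lemmas}

Throughout \S\ref{S:Lemmas}, $x$ is a state of a knot diagram $D$, and $M$ is its set of marked crossings. Write $N(c)$ for the set consisting of a crossing $c$ and its neighbors in $G(D)$, and write $\sd$ for symmetric difference. Call $x$ \emph{anchored} if every nontrivial component of $G(D)$ contains a marked crossing.

\subsection{Greedy splices}

For $c\in M$, the splices of $x$ at the other crossings form a state $x_c$ of $D_c$. It has the same circles as $x$, so \eqref{E:beta} gives
\begin{equation}\label{E:drop}
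\beta_1(F_{x_c})=\beta_1(F_x)-1.
\end{equation}
The next lemma is the standard rule for reversing part of a Gauss word; compare \cite{kot68,hp99}.

\begin{lemma}\label{L:rule}
Let $c\in M$, and let $z\neq c$ be a crossing.
\begin{enumerate}
\item The set of marked crossings of $x_c$ is $M\sd N(c)$.
\item If $z\notin N(c)$, then $z$ has the same neighbors in $G(D_c)$ as in $G(D)$.
\item If $z\in N(c)$, then the set of neighbors of $z$ in $G(D_c)$ is $N(c)\sd N(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the Gauss word of $D$ as $cPcQ$. That of $D_c$ is $\overline PQ$, where $\overline P$ is $P$ reversed. The neighbors of $c$ are the crossings that occur once in $P$ and once in $Q$. These are the crossings at which exactly one strand changes direction, and hence at which the Seifert and non-Seifert splices trade places. This gives (1).

If $z$ occurs twice in $P$ or twice in $Q$, then the same letters lie between these two occurrences before and after the reversal. This gives (2). If $a$ and $b$ each occur once in $P$ and once in $Q$, then the reversal switches their order in $P$ only, and so changes whether they are interlaced. Together with (2), this gives (3). (Note that $c$ and $z$ both cancel in $N(c)\sd N(z)$.)
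\end{proof}

Here is the key step, which follows Bergeron \cite{b05}.

\begin{lemma}\label{L:greedy}
If $x$ is anchored, and $c\in M$ maximizes $|M\sd N(c)|$ among marked crossings, then $x_c$ is anchored.
\end{lemma}

\begin{proof}
Suppose that a nontrivial component $H$ of $G(D_c)$ is disjoint from $M\sd N(c)$. If $H$ were also disjoint from $N(c)$, then its vertices would have the same neighbors and marks before the splice, and $x$ would not be anchored. So there is some $z\in H\cap N(c)$. Since $z\notin M\sd N(c)$, we have $z\in M$.

The neighbors of $z$ in $G(D_c)$ form the set $N(c)\sd N(z)$. This set is nonempty and lies in $H$, so it is disjoint from $M\sd N(c)$. The symmetric difference of these two disjoint sets is $M\sd N(z)$. Hence
\[|M\sd N(z)|=|M\sd N(c)|+|N(c)\sd N(z)|>|M\sd N(c)|,\]
contrary to the choice of $c$.
\end{proof}

\begin{prop}\label{P:anchored}
If $x$ is anchored, then $u^-(D)\leq\beta_1(F_x)$.
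\end{prop}

\begin{proof}
Induct on the number of crossings. If $M$ is empty, then $G(D)$ has no edges, and $u^-(D)=0$ by Observation \ref{O:edgeless}. Otherwise, choose $c$ as in Lemma \ref{L:greedy}. By induction and \eqref{E:drop},
\[u^-(D)\leq u^-(D_c)+1\leq\beta_1(F_{x_c})+1=\beta_1(F_x).\qedhere\]
\end{proof}

\subsection{Finding an anchored state}

\begin{lemma}\label{L:start}
If $D$ is an alternating diagram of $K$, and $G(D)$ has exactly one nontrivial component $H$, then $D$ has an anchored state $x$ with $\beta_1(F_x)\leq cc(K)$.
\end{lemma}

\begin{proof}
The knot $K$ is nontrivial by Theorem \ref{T:knotted}. Take $x$ from Theorem \ref{T:AK}, and let $e$ be a marked crossing. If $H$ contains a marked crossing, we are done. If not, then $e$ is an isolated vertex of $G(D)$, so the Seifert splice at $e$ splits $D$ into two disjoint curves. In any state using that splice, the two arcs near $e$ therefore lie on different circles. It follows that unmarking $e$ raises $|x|$ by one. Marking a crossing of $H$ then lowers $|x|$ by at most one, and gives an anchored state.
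\end{proof}

\begin{lemma}\label{L:split}
If $D$ is alternating and $G(D)$ has more than one nontrivial component, then $D=D_1\#D_2$, where $D_1$ and $D_2$ are alternating diagrams of nontrivial knots.
\end{lemma}

\begin{proof}
Write the Gauss word around a circle, and join the two occurrences of each letter by a straight chord. The components of $G(D)$ correspond to the components of the union of the chords. Let $H$ and $H'$ be two nontrivial ones. The endpoints of $H$ cut the circle into arcs. Since $H$ is connected, any other component has all its endpoints in just one of these arcs. Let $U$ be the subword along the arc that contains the endpoints of $H'$. Then the Gauss word is $UV$, where $U$ and $V$ share no letter and each contains an interlaced pair.

The two arcs of $D$ that read $U$ and $V$ meet only at their endpoints. Thus one boundary circle of a thin neighborhood of the first arc meets $D$ in two points and separates the crossings of $U$ from those of $V$. This exhibits $D$ as $D_1\#D_2$, with Gauss words $U$ and $V$. Both words have even length, so both diagrams are alternating. Now apply Theorem \ref{T:knotted}.
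\end{proof}

\section{Main theorem}\label{S:Main}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $K$ is prime, and in particular nontrivial, Observation \ref{O:edgeless} and Lemma \ref{L:split} show that $G(D)$ has exactly one nontrivial component. Take the anchored state $x$ from Lemma \ref{L:start}. Propositions \ref{P:IT} and \ref{P:anchored} give
\[cc(K)\leq u^-(K)\leq u^-(D)\leq\beta_1(F_x)\leq cc(K).\qedhere\]
\end{proof}

For the sake of his induction, Kindred also proves the conclusion for composite knots whose prime factors $K_i$ all satisfy $cc(K_i)\leq 2g(K_i)$, where $g$ is the Seifert genus. We did not need this extension, but it follows from the same lemmas.

\begin{theorem}\label{T:composite}
Let $D$ be an alternating diagram of $K=K_1\#\cdots\#K_m$, where $m\geq1$ and each $K_i$ is prime. Then $u^-(D)\leq\sum_i cc(K_i)$. If $cc(K_i)\leq 2g(K_i)$ for every $i$, then $u^-(D)=u^-(K)=cc(K)$.
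\end{theorem}

\begin{proof}
We show, by induction on crossings, that $D$ has an anchored state $x$ with $\beta_1(F_x)\leq\sum_i cc(K_i)$. If $G(D)$ has exactly one nontrivial component, use Lemma \ref{L:start}, noting that boundary connect sums of surfaces give $cc(K)\leq\sum_i cc(K_i)$. Otherwise, write $D=D_1\#D_2$ as in Lemma \ref{L:split}. By uniqueness of prime factorization, the $K_i$ are the prime factors of the two summands taken together. Induction gives states $x_1,x_2$ of $D_1,D_2$, which combine into a state $x$ of $D$. This state is anchored because $G(D)=G(D_1)\sqcup G(D_2)$. Also $|x|=|x_1|+|x_2|-1$, so $\beta_1(F_x)=\beta_1(F_{x_1})+\beta_1(F_{x_2})$. This completes the induction, and Proposition \ref{P:anchored} gives the first claim.

Murakami-Yasuhara \cite{my95} proved that $cc(J\#J')=cc(J)+cc(J')$ whenever $cc(J)\leq2g(J)$ and $cc(J')\leq 2g(J')$. Since genus is additive, the sum again satisfies $cc\leq 2g$. Under the second hypothesis, therefore, $cc(K)=\sum_i cc(K_i)$, and Proposition \ref{P:IT} finishes the proof.
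\end{proof}

\section{Computation}\label{S:Compute}

The proof turns an optimal state into an optimal sequence of splices using only the Gauss word. We illustrate with $9_{10}$, the knot used in \cite{k20} to show that composite intermediate knots can be unavoidable. Its diagram as the $(1,1,1,3,3)$ pretzel knot has Gauss word
\[123\;456\;789\;123\;654\;987.\]
The state with $M=\{1,2,3\}$ has seven circles, so $\beta_1(F_x)=3=cc(9_{10})$. Each marked crossing is interlaced with all the others, so the greedy rule allows any of them. Splicing at $1$ gives
\[987\;654\;32\;23\;654\;987,\]
with marked set $\{4,\dots,9\}$. This is a connect sum of two trefoils, with two extra crossings. Its interlacement graph consists of two isolated vertices and the triangles $456$ and $789$. Both triangles contain marked crossings, so the state is still anchored. Splicing at $4$ and then at $7$ leaves a graph with no edges, and Reidemeister-I moves remove the remaining six crossings.

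Some care in the choice of splice is necessary. For the figure-eight diagram $12314324$, the state with $M=\{1,2,3\}$ is anchored, but splicing at $1$ leaves a trefoil with no marked crossing. The greedy rule selects $2$ or $3$ instead.

\end{document}
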